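\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem*{tha}{Theorem A}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\X}{\mathbf X}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\MC}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
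\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Homotopy operations and the elliptic Omnibus Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{ci}

In \cite{Bl}, Blanc described the simply-connected rational homotopy types with a given homotopy Lie algebra $\Pi$ as successive deformations of the coformal one, each detected by a higher homotopy operation. He also observed that homology can only shrink along the way. It may shrink a great deal: for $n\geq2$ the spaces $\CC P^n$ and $\CC P^\infty\times S^{2n+1}$ have the same Lie algebra, and differ by one higher Whitehead product. For finite-dimensional $\Pi$, Halperin \cite{Hal} determined when the surviving cohomology is finite-dimensional (the space is then called \emph{elliptic}). He proved that in this case there is at least as much of it in even degrees as in odd degrees.

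However, this says nothing about parity when infinitely many classes survive. Can the higher operations cancel almost all of the even cohomology, and leave infinitely many odd classes? The long-standing Omnibus Conjecture predicted that they cannot, as soon as the spherical homology is finite-dimensional. In that generality it was disproved by Amann \cite{Am}. The case of finite-dimensional homotopy is the \emph{elliptic Omnibus Conjecture}, which is related in \cite{Am} to Anick's conjecture on elliptic approximations (see also \cite{JM}). To our knowledge it has remained open.

The purpose of this paper is to prove it, in the following quantitative form.

\begin{tha}
Let $\X$ be a simply-connected space with $\pi_*\X\otimes\Q$ finite-dimensional. If $H^{\ev}(\X;\Q)$ is finite-dimensional, then $\X$ is elliptic.

More precisely, if $\X$ is not elliptic, there are even integers $e$ and $\ell>0$, and a constant $c>0$, such that
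$$
\dim H^{e+j\ell}(\X;\Q)\ \geq\ c\,j^{\,r-1}\qquad\text{for all large }j.
$$
Here $r=r(\X)$ is an integer determined by the higher homotopy operations of $\X$, and
$$
r\ \geq\ \max\,\{1,\ \dim\pi_{\ev}\X\otimes\Q-\dim\pi_{\od}\X\otimes\Q\}.
$$
\end{tha}
\noindent (See Theorem \ref{tmain} below.) The integer $r$ counts the parameters, modulo gauge equivalence, in a generic family of odd elements of $\Pi$ on which the sum of all the operations vanishes.

If $\X$ is coformal, or more generally has positive weights, the conjecture follows from a count. The Euler characteristics of the weight spaces of $H^*(\X;\Q)$ have generating function $\prod(1-t^{w(y)})/\prod(1-t^{w(x)})$, where $y$ and $x$ run over the odd and even generators of the model. This is positive for $0<t<1$, so the odd cohomology is finite-dimensional if the even cohomology is. Higher operations destroy such gradings in general. Nor can one look for a non-nilpotent class: the cohomology may be infinite-dimensional although every class of positive degree is nilpotent (Example \ref{enil}).

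Instead we construct a \emph{differential operator} in $r$ variables whose values are even cocycles. Such operators form a complex of modules over a noetherian domain, so they have a generic rank. We show that along a generic gauge orbit this complex is not acyclic, and that it can be computed on a transversal slice. The slice behaves like an elliptic space, so its Euler characteristic is non-negative, and this forces the even part to be non-zero.

Several ingredients are borrowed. The variety $\MC$ below and the filtration by odd generators come from \cite{Hal,FH}, and the inequality for the slice is Serre's \cite{Se}. Proposition \ref{porb} is a form of the Chevalley--Rosenlicht description of unipotent orbits (cf.\ \cite[\S3.1]{CG}). The passage from a complex of differential operators to a complex of modules is Saito's \cite{Sa}. The exponential homotopies of section \ref{cts} are Sullivan's \cite{Su}, and removing the generators of a model one at a time is a standard device (cf.\ \cite[\S32]{FHT}).

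\subsection{Notation and conventions}
The ground field is $\Q$, and we use Sullivan models as in \cite{FHT}. Algebras are graded-commutative. After localization only the $\ZZ/2$-grading is kept. Commutators of derivations are graded, and $\Lambda V$ is the free graded-commutative algebra on $V$. We often use one letter for an ideal and for its extension to a localization or quotient.

\subsection{Organization:}
In section \ref{cmc} we define $r(\X)$ and describe the generic gauge orbit. Section \ref{cgc} introduces generic cohomology. In section \ref{clo} we show that it does not vanish along the generic orbit, and in section \ref{cts} that its even part does not vanish. In section \ref{cec} we pass back to the cohomology of $\X$ and state the main result.

\section{Maurer--Cartan elements}\label{cmc}

Throughout, $\X$ is simply connected and $\pi_*\X\otimes\Q$ is finite-dimensional.

\subsection{The minimal model}
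Let $A=(\Lambda V,d)$ be the minimal model of $\X$. Choose a homogeneous basis $v_1,\dotsc,v_N$ of $V$, in order of non-decreasing degree, and set $A_i=\Lambda(v_1,\dotsc,v_i)$. Then $dv_i\in A_{i-1}$. We list the even generators, in the same order, as $x_1,\dotsc,x_p$, and the odd ones as $y_1,\dotsc,y_q$. Write
\begin{align*}
dy_b&=f_b(x)+(\text{terms with at least two odd generators}),\\
dx_a&=\textstyle\sum_b g_{ab}(x)\,y_b+(\text{terms with at least three odd generators}).
\end{align*}
By minimality, $g_{ab}$ is a polynomial in $x_1,\dotsc,x_{a-1}$ without constant term.

Let $\fc\subset A$ be the ideal generated by the $y_b$ and the $dy_b$. It contains $A^{\od}$ and $dA$, and $A/\fc=\Q[x]/(f_1,\dotsc,f_q)$.

\begin{defn}\label{dr}
The \emph{Maurer--Cartan variety} of $\X$ is the cone $\MC=\Spec A/\fc$. For an irreducible component $Z$ of $\MC$, let $g(Z)$ be the rank of the matrix $(g_{ab})$ at the generic point of $Z$, and put $r(Z)=\dim Z-g(Z)$. Let $r(\X)$ be the maximum of the $r(Z)$.
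\end{defn}

\begin{remark}
The part of $d$ of word length $n$ is dual to an $n$-ary operation $l_n$ on $\Pi=\pi_{*+1}\X\otimes\Q$. These operations represent the higher Whitehead products (see \cite{AA}). Up to signs, the points of $\MC$ are the odd, possibly inhomogeneous, elements $\alpha$ with $\sum_n l_n(\alpha,\dotsc,\alpha)/n!=0$. The matrix $(g_{ab})$ at $\alpha$ is that of the infinitesimal gauge action $\beta\mapsto\sum_n l_{n+1}(\alpha,\dotsc,\alpha,\beta)/n!$ of $\Pi_{\ev}$.
\end{remark}

We shall use one half of Halperin's criterion (\cite{Hal}, \cite[\S32]{FHT}):

\begin{prop}\label{phal}
If $\dim\MC=0$, then $H^*(A)$ is finite-dimensional.
\end{prop}

\subsection{The gauge Lie algebra}
Let $\fg$ be the span of the derivations $[d,\iota]$, where $\iota$ is a derivation of $A$ of odd degree $\leq-3$. Since $[[d,\iota],[d,\iota']]=[d,[\iota,[d,\iota']]]$, it is a Lie algebra. It is finite-dimensional and its elements lower degrees, so it is nilpotent and acts locally nilpotently on $A$. It contains each $[d,\partial/\partial y_b]$.

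The elements of $\fg$ are even and commute with $d$. Hence they preserve $\fc$, and, as the characteristic is zero, each minimal prime over $\fc$. Moreover
\begin{equation}\label{egauge}
[d,\iota](x_a)\equiv\textstyle\sum_b g_{ab}\,\iota(y_b)\pmod{\fc}.
\end{equation}
Thus at each point of $\MC$ the vector fields given by $\fg$ span the column space of $(g_{ab})$.

\begin{notation}
From now until Theorem \ref{tmain} we fix a component $Z$ of $\MC$ of positive dimension, and write $g=g(Z)$ and $r=r(Z)$. Let $\fq\subset A$ be its prime ideal, which is homogeneous and contains $dA$, and let $\OO=A/\fq$. Let $K$ be the field of fractions of the ring of invariants $\OO^{\fg}$, and $F$ the localization of $\OO$ at its non-zero invariants.

Since $\fg$ lowers degrees,
\begin{equation}\label{einv}
\text{each non-zero $\fg$-stable subspace of $\OO$ contains a non-zero invariant.}
\end{equation}
\end{notation}

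\begin{prop}\label{porb}
There is a set $\Gamma\subset\{x_1,\dotsc,x_p\}$ with $g$ elements such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $F=K[\Gamma]$ is a polynomial ring, and the image of $A_i$ lies in $K[\Gamma\cap A_i]$ for each $i$.
\item The $F$-module $\Der_K F$ is spanned by $\fg$.
\item The transcendence degree of $K$ over $\Q$ is $r$, and $r\geq1$.
\item Let $\xi:F\to K$ be the $K$-algebra map sending $\Gamma$ to $0$. There are $\theta_1,\dotsc,\theta_g\in\fg$ such that
$$
\xi\circ e^{t_1\theta_1}\dotsm e^{t_g\theta_g}:\ F\longrightarrow K[t_1,\dotsc,t_g]
$$
is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\OO_a\subset\OO$ be generated by $x_1,\dotsc,x_a$, and form $K_a$ and $F_a$ from $\OO_a$ as $K$ and $F$ were formed from $\OO$. By \eqref{einv}, $F_a$ has no $\fg$-stable ideals other than $0$ and $F_a$. We show by induction that $F_a=K_a[\Gamma_a]$, for an increasing sequence of sets $\Gamma_a\subset\{x_1,\dotsc,x_a\}$, and that $\fg$ spans $\Der_{K_a}F_a$. For $a=0$ we have $F_0=\Q$.

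Let $\fd$ be the $F_{a-1}$-module of derivations of $F_{a-1}[x_a]\subset F$ spanned by $\fg$. It is closed under brackets, and its elements send $x_a$ into $F_{a-1}$. Consider the ideal
$$
\fb=\{D x_a\ :\ D\in\fd,\ D|_{F_{a-1}}=0\}\ \subset\ F_{a-1}.
$$
It is $\fg$-stable, since $[\theta,D]x_a=\theta(Dx_a)$ for such a $D$ and any $\theta\in\fg$.

If $\fb=F_{a-1}$, some $D\in\fd$ kills $F_{a-1}$ and has $Dx_a=1$. Then $x_a$ is transcendental over $F_{a-1}$ and $K_a=K_{a-1}$, so we may take $\Gamma_a=\Gamma_{a-1}\cup\{x_a\}$.

If $\fb=0$, choose for each $z\in\Gamma_{a-1}$ an element $D_z\in\fd$ restricting to $\partial/\partial z$ on $F_{a-1}$. The brackets $[D_z,D_{z'}]$ kill $F_{a-1}$, hence also $x_a$. By the polynomial Poincar\'e lemma there is thus a $\sigma\in F_{a-1}$ with $\partial\sigma/\partial z=D_zx_a$ for all $z$. Since $\fb=0$, the $D_z$ span $\fd$, so $x_a-\sigma$ is invariant. The $D_z$ also show that $\Gamma_{a-1}$ is algebraically independent over $K_{a-1}[x_a-\sigma]$. Hence $K_a=K_{a-1}(x_a-\sigma)$, and we may take $\Gamma_a=\Gamma_{a-1}$.

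This proves (a) and (b), with $\Gamma=\Gamma_p$. By (b) and \eqref{egauge}, $\Gamma$ has $g$ elements, so $K$ has transcendence degree $\dim Z-g=r$. The first $x_a$ which is non-zero in $\OO$ is invariant, by \eqref{egauge}. It has positive degree in a graded domain, so it is transcendental, and $r\geq1$.

For (d), let $G$ be the unipotent $K$-group with Lie algebra $\fg\otimes K$, acting on the right on $\Spec F$. By (b) every geometric orbit is open, so there is only one. Thus $\Spec F\cong H\backslash G$, where $H$ is the stabilizer of $\xi$. Choose a complete flag of ideals $\fg_j$ of $\fg$, with corresponding subgroups $G_j$. In the chain of groups $HG_j$ each step is either an equality or the inclusion of a normal subgroup of codimension one. For each of the $g$ steps of the second kind, in increasing order, choose an element of $\fg_j\setminus\fg_{j-1}$, and call these $\theta_1,\dotsc,\theta_g$. Then $(h,t)\mapsto h\,e^{t_1\theta_1}\dotsm e^{t_g\theta_g}$ is an isomorphism of varieties $H\times\mathbb A^g\to G$.
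\end{proof}

\begin{notation}\label{nu}
The ring $\OO^{\fg}$ is graded. We may therefore choose homogeneous $u_1,\dotsc,u_r\in\Q[x]$, of positive degrees, whose images in $\OO$ are invariant and form a transcendence basis of $K$. Put $k=\Q(u_1,\dotsc,u_r)$, so that $K$ is finite over $k$. In general the $u_l$ are \emph{not} cocycles.
\end{notation}

\section{Generic cohomology}\label{cgc}

Let $W=k\langle\partial_1,\dotsc,\partial_r\rangle$ be the ring of differential operators on $k$, where $\partial_l=\partial/\partial u_l$. It is a left and right noetherian domain. So it has a skew field of fractions $\DD$, which is flat over $W$, and finitely many elements of $\DD$ have a common denominator on either side.

\begin{defn}
A \emph{differential $k$-ring} is a noetherian $\ZZ/2$-graded commutative ring $R$, with an odd derivation $d$ of square zero and a ring homomorphism $k\to R^{\ev}$. We do not require $d$ to vanish on $k$.

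For a differential $R$-module $M$, let $\Diff(M)$ be the space of maps $k\to M$ of the form $f\mapsto\sum_\nu m_\nu\,\partial^\nu f$, a finite sum over $\nu\in\N^r$. The coefficients are unique, so $\Diff(M)\cong M\otimes_kW$. It is a right $W$-module under composition. Since
\begin{equation}\label{ed}
d(mf)=(dm)f+\textstyle\sum_l du_l\cdot m\,\partial_lf\qquad(m\in M,\ f\in k),
\end{equation}
composition with $d$ makes $\Diff(M)$ a $\ZZ/2$-graded complex of right $W$-modules. We set
$$
\RR(M)=\Diff(M)\otimes_W\DD\cong M\otimes_k\DD,\qquad \HH(M)=H(\RR(M)),
$$
and call $\HH(M)$ the \emph{generic cohomology} of $M$.
\end{defn}

The functor $\RR$ is exact, so a short exact sequence of modules yields a long exact sequence in $\HH$. Multiplication by an element of $R$ acts on $\RR(M)$ by composition, and any derivation of $R$ acts in the same way on $\RR(R)$. These operators are right $\DD$-linear.

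\begin{lemma}\label{ltaylor}
If two homomorphisms $i,i':k\to R^{\ev}$ agree modulo a nilpotent ideal, they define the same complex $\Diff(R)$.
\end{lemma}

\begin{proof}
We have $i'(f)=\sum_\nu i(\partial^\nu f)\,(i'(u)-i(u))^\nu/\nu!$, since the sum is finite and both sides are ring homomorphisms agreeing on the $u_l$. So an operator for $i'$ is an operator for $i$, and conversely by symmetry.
\end{proof}

\begin{defn}
A differential ideal $\fa\subset R$ is \emph{small} if some power of $\fa$ lies in an ideal $(dw_1,\dotsc,dw_m)$, with $w_1,\dotsc,w_m\in R^{\od}$.
\end{defn}

The image of a small ideal in a quotient of $R$ is small. The next result says that generic cohomology sees only the formal neighbourhood defined by a small ideal.

\begin{prop}\label{psmall}
If $\fa\subset R$ is small, then $\HH(R)\to\HH(R/\fa^j)$ is injective for all large $j$, and $\HH(R)\cong\varprojlim_j\HH(R/\fa^j)$.
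\end{prop}

\begin{proof}
We first prove the following, by induction on $m$. Let $M$ be a finitely generated differential module such that $\fa^nM\subset(dw_1,\dotsc,dw_m)M$ for some $n$. Then $\HH(\fa^jM)\to\HH(M)$ is zero for some $j$.

For $m=0$ this is clear. For $m>0$ put $c=dw_m$, an even cocycle. Since $M$ is noetherian, multiplication by $c$ is injective on $M'=c^sM$ for some $s$. The inclusion $cM'\to M'$ is therefore isomorphic to multiplication by $c$ on $M'$. Multiplication by $w_m$ is a null-homotopy of the latter, so $\HH(cM')\to\HH(M)$ is zero.

The module $M/cM'$ satisfies the hypothesis with $m-1$ elements. Hence for some $j$ the image of $\HH(\fa^jM)\to\HH(M)$ dies in $\HH(M/cM')$. It thus comes from $\HH(cM')$, and is zero. This completes the induction.

Taking $M=\fa^i$, we find that for each $i$ the map $\HH(\fa^j)\to\HH(\fa^i)$ vanishes for large $j$. Both assertions now follow from the long exact sequences of $0\to\fa^j\to R\to R/\fa^j\to0$.
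\end{proof}

\section{Localization along the generic orbit}\label{clo}

\begin{notation}
Let $S\subset A^{\ev}$ be the multiplicative set of elements whose images in $\OO$ are non-zero invariants. It contains $\Q[u]\setminus\{0\}$. Define
$$
T=A\otimes_{\Q[u]}k,\qquad C=S^{-1}A.
$$
The differential and the other derivations of $A$ extend to these localizations, which are thus differential $k$-rings. As $A$ is free over the domain $\Q[x]$, the map $A\to T$ is injective.
\end{notation}

\begin{lemma}\label{lloc}
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $T/\fq=F$, and $T/\fq^j=C/\fq^j$ for all $j$.
\item The ideal $\fq C$ is small, and lies in the Jacobson radical of $C$.
\item The map $\HH(T)\to\HH(C)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain $\OO^{\fg}\otimes_{\Q[u]}k$ is algebraic over $k$, so it is a field, namely $K$. Hence $T/\fq=F$. The elements of $S$ are thus units modulo $\fq T$, and (a) follows.

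Let $\fq'\neq\fq$ be another minimal prime over $\fc$. Its image in $\OO$ is non-zero and $\fg$-stable, so $\fq'$ meets $S$ by \eqref{einv}. Therefore $\fq'C=C$ and $\fq'T+\fq T=T$. The first equality shows that $\fq C$ is the radical of $\fc C$. Since the $y_b$ are nilpotent, $\fq C$ is small. It lies in the Jacobson radical because $S+\fq^{\ev}\subset S$. This proves (b).

The second equality shows that the zero set of $\fq$ is open and closed in $\Spec T/\fc$. So $T/\fc^j$ splits as a product of rings, compatibly in $j$, and one factor is $C/\fc^j$. This is a splitting of differential $k$-rings, since an idempotent $\epsilon$ satisfies $(1-2\epsilon)\,d\epsilon=0$ and is therefore a cocycle. The ideal $\fc$ is small in both $T$ and $C$, so (c) follows from Proposition \ref{psmall}.
\end{proof}

\begin{prop}\label{pnonzero}
$\HH(C)\neq0$.
\end{prop}

\begin{proof}
Write $\xi$ also for the composite $A\to F\to K$, which vanishes on $dA$. Let $\fp_i\subset A_i$ be the kernel of $\xi|_{A_i}$, and put $C_i=C/\fp_iC$. These are differential $k$-rings, with $C_0=C$. Since $\fp_N$ contains $\fq$ and $\Gamma$, we have $C_N=K$ with zero differential, so $\HH(C_N)\neq0$. It therefore suffices to show that $\HH(C_{i-1})=0$ implies $\HH(C_i)=0$.

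Let $a\in A_{i-1}\setminus\fp_{i-1}$. By Proposition \ref{porb}(a), and since $\Gamma\cap A_{i-1}\subset\fp_{i-1}$, the image of $a$ in $C_{i-1}/\fq$ is that of $\xi(a)\in K^\times$. By Lemma \ref{lloc}(b), $a$ is a unit in $C_{i-1}$. Hence $C_{i-1}$ is a localization of $L\otimes\Lambda(v_i,\dotsc,v_N)$, where $L$ is the field of fractions of $A_{i-1}/\fp_{i-1}$. In $C_{i-1}$ the differential vanishes on $L$, and also on $v_i$, because $dv_i\in\fp_{i-1}$.

Suppose that $v_i$ is even. Then $C_i=C_{i-1}/(h)$, where $h$ generates the kernel of $\xi:L[v_i]\to K$. If $h=0$ there is nothing to prove. Otherwise $h$ is a cocycle and not a zero-divisor, and the exact sequence
$$
0\to C_{i-1}\xrightarrow{\ h\ }C_{i-1}\to C_i\to0
$$
gives $\HH(C_i)=0$.

Suppose that $y=v_i$ is odd. Then $C_i=C_{i-1}/(y)$, and we have an exact sequence
$$
0\to C_i\xrightarrow{\ y\ }C_{i-1}\to C_i\to0 .
$$
The derivations $\iota=\partial/\partial y$ and $\theta=[d,\iota]\in\fg$ vanish on $A_{i-1}$, so they act on $C_{i-1}$. Since $\theta y=0$, the derivation $\theta$ acts on $C_i$ as well. Lift a cocycle of $\RR(C_i)$ to $z\in\RR(C_{i-1})$, and write $dz=yz'$. Modulo $y$ we have $z'\equiv\iota\,dz=\theta z-d\iota z$. So the connecting homomorphism is induced by $\theta$. As $\HH(C_{i-1})=0$, we conclude that $\theta$ acts bijectively on $\HH(C_i)$.

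On the other hand, $\theta$ acts locally nilpotently on $\HH(C_i)$. To see this, note that $\theta$ preserves $\fq$ and that $\theta u_l\in\fq$. Hence $\theta$ is $k$-linear on $\fq^nC/\fq^{n+1}C$. By Lemma \ref{lloc}(a) this module is spanned over $k$ by images of elements of $A$, on which $\theta$ is locally nilpotent. So $\theta$ is locally nilpotent on $\RR(\fq^nC/\fq^{n+1}C)$. The same then holds on $\RR(C/\fq^j)$, and on its quotient $\RR(C_i/\fq^j)$. Finally, $\HH(C_i)$ embeds in $\HH(C_i/\fq^j)$ for large $j$, by Proposition \ref{psmall}.

An injective, locally nilpotent operator can act only on the zero space, so $\HH(C_i)=0$.
\end{proof}

\section{The transversal slice}\label{cts}

\begin{defn}
The \emph{slice} is the differential $k$-ring
$$
B=C/(z,\,dz\ :\ z\in\Gamma).
$$
We write $\pi:C\to B$ for the projection, and $\fm=\fq B$.
\end{defn}

By Lemma \ref{lloc}(b), $B$ is local with maximal ideal $\fm$ and residue field $K$, and $\fm$ is small.

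\begin{lemma}\label{lslice}
As a $\ZZ/2$-graded ring, $B=B_0\otimes\Lambda(w_1,\dotsc,w_{q-g})$. Here the $w_b$ are odd, and $B_0\supset k$ is a regular local ring of dimension $p-g-r$.
\end{lemma}

\begin{proof}
Inverting an even element of $A$ has the same effect as inverting its component in $\Q[x]$. Hence $C/(\Gamma)=B_0\otimes\Lambda(y_1,\dotsc,y_q)$, where $B_0$ is a localization of $\Q[x]/(\Gamma)$. The ring $B_0$ is local with residue field $K$, so it is regular of dimension $p-g-r$.

By Proposition \ref{porb}(b) and \eqref{egauge}, the $g$ rows of $(g_{ab})$ indexed by $\Gamma$ are linearly independent at $\xi$. So the elements $dz$, for $z\in\Gamma$, are part of a system of $q$ free odd generators over $B_0$.
\end{proof}

\begin{prop}\label{pslice}
The projection $\pi$ induces an isomorphism $\HH(C)\cong\HH(B)$.
\end{prop}

\begin{proof}
We show that a formal neighbourhood of the generic orbit is the product of the slice and a contractible algebra.

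Let $\Omega=\Lambda(t_1,\dotsc,t_g,dt_1,\dotsc,dt_g)$ be the algebra of polynomial forms on affine $g$-space, with the $t_n$ even. Take $\theta_n=[d,\iota_n]$ as in Proposition \ref{porb}(d). The $\Omega$-linear even derivations
$$
[d,t_n\iota_n]=dt_n\cdot\iota_n+t_n\theta_n
$$
of $A\otimes\Omega$ commute with $d$. They lower degrees in $A$, so they are locally nilpotent. Hence
$$
\varphi=e^{[d,t_1\iota_1]}\dotsm e^{[d,t_g\iota_g]}
$$
is an automorphism of the differential algebra $A\otimes\Omega$. Modulo the $dt_n$ it reduces to the automorphism $\varphi_0=e^{t_1\theta_1}\dotsm e^{t_g\theta_g}$ of $A[t]$. Define
$$
\beta=(\pi\otimes1)\circ\varphi|_A:\ A\longrightarrow B\otimes\Omega,
$$
and let $\fn=(\fm,dt_1,\dotsc,dt_g)\subset B\otimes\Omega$. Modulo $\fn$, the map $\beta$ is $\xi\varphi_0$, which induces the isomorphism $F\cong K[t]$ of Proposition \ref{porb}(d). In particular $\beta$ takes $S$ to units modulo $\fn$. We claim that it induces isomorphisms
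\begin{equation}\label{eiso}
C/\fq^j\ \cong\ (B\otimes\Omega)/\fn^j\qquad(j\geq1).
\end{equation}

Both $C$ and $B\otimes\Omega$ are exterior algebras over regular rings, and their quotients $F$ and $K[t]$ are regular. So the two associated graded rings are the free graded-commutative algebras on $\fq/\fq^2$ and $\fn/\fn^2$, and it suffices to compare these modules. Since $F\cong K[t]$ is formally smooth over $\Q$, the conormal sequences reduce this to the Jacobian criterion. That is, we must check that
\begin{equation}\label{ejac}
\beta^*:\ \Der_\Q(B\otimes\Omega,\,K[t])\longrightarrow\Der_\Q(A,\,K[t])
\end{equation}
is bijective, where derivations of both parities are allowed.

The target consists of derivations along $\xi\varphi_0$. Extending them $\Q[t]$-linearly and composing with $\varphi_0^{-1}$, we identify it with the module of derivations along $\xi$. Write
$$
\frac{\partial\varphi_0}{\partial t_n}=\theta_n'\varphi_0,\qquad
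\varphi|_A\equiv\varphi_0+\sum_n dt_n\cdot\iota_n'\varphi_0\pmod{(dt)^2},
$$
where $\theta'_n$ and $\iota'_n$ are $\Q[t]$-linear derivations of $A[t]$. As $\varphi$ commutes with $d$, we have $\theta_n'=[d,\iota_n']$.

The source of \eqref{ejac} is the direct sum of $\Der_\Q(B,K)[t]$ and the free module on the $\partial/\partial t_n$ and $\partial/\partial(dt_n)$. The first summand maps isomorphically onto the derivations which kill $z$ and $dz$ for all $z\in\Gamma$. The remaining generators map to $\xi\theta_n'$ and $\xi\iota_n'$. Since $\xi d=0$, we have
$$
\xi\iota_n'(dz)=\xi\theta_n'(z)\qquad(z\in\Gamma).
$$
So \eqref{ejac} is bijective provided the $g\times g$ matrix $(\xi\theta_n'(z))$ is invertible over $K[t]$.

Now $\xi\varphi_0:F\to K[t]$ is an isomorphism. Hence its partial derivatives $\xi\theta_n'\varphi_0$ form a basis of the $K$-linear derivations $F\to K[t]$ along $\xi\varphi_0$. Therefore the $\xi\theta_n'$ form a basis of those along $\xi$. As $F=K[\Gamma]$, the matrix is invertible, and \eqref{eiso} is proved.

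Put $B_j=B/\fm^j$. We have $\fn^{j+g}\subset\fm^j\otimes\Omega\subset\fn^j$. So by \eqref{eiso} there are differential ideals $\fq^{j+g}\subset\fq_j\subset\fq^j$ of $C$ such that $\beta$ induces $C/\fq_j\cong B_j\otimes\Omega$.

The ring $B_j\otimes\Omega$ now has two $k$-structures, given by $\beta$ and by $f\mapsto\pi(f)\otimes1$. They agree modulo the nilpotent ideal $\fn$, because the $u_l$ are invariant on $Z$. By Lemma \ref{ltaylor} we may use the second, for which $\RR(B_j\otimes\Omega)=\RR(B_j)\otimes\Omega$. Since $H(\Omega)=\Q$, setting $t=dt=0$ is a quasi-isomorphism. The composite of this map with $\beta$ is $\pi$. Thus $\pi$ induces isomorphisms $\HH(C/\fq_j)\cong\HH(B_j)$, and we conclude by passing to the limit and applying Proposition \ref{psmall} to $C$ and to $B$.
\end{proof}

We next recall Serre's theorem \cite[Ch.~IV, A.3]{Se}. If a finite sequence generates an ideal of finite colength in a noetherian local ring, and lies in the maximal ideal, then its Koszul homology modules have finite length, and the alternating sum of these lengths is non-negative.

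\begin{prop}\label{peuler}
The space $\HH(B)$ is finite-dimensional over $\DD$, and
$$
\dim_\DD\HH^{\ev}(B)\ \geq\ \dim_\DD\HH^{\od}(B).
$$
Moreover, $r\geq p-q$.
\end{prop}

\begin{proof}
Grade $B=B_0\otimes\Lambda(w_1,\dotsc,w_{q-g})$ by the number of factors $w_b$. Let $h_b\in B_0$ be the component of $dw_b$ of degree $0$, and let $\delta$ be the $B_0$-linear Koszul differential with $\delta w_b=h_b$. The $h_b$ lie in $\fm$. They generate an ideal of finite colength in $B_0$, because $\fm$ is small, and the differential of any odd element lies in $(h_b)$ modulo the $w_b$. Krull's height theorem gives $p-g-r\leq q-g$, so $r\geq p-q$. Since $K$ is finite over $k$, Serre's theorem shows that $H(B,\delta)$ is finite-dimensional over $k$, with non-negative Euler characteristic.

The map $\delta$ lowers our grading by one. For reasons of parity, $d-\delta$ raises it, and so does multiplication by $du_l$. By \eqref{ed}, the differential of $\RR(B)=B\otimes_k\DD$ is therefore $\delta\otimes1+\tau$, where $\tau$ is right $\DD$-linear and raises the grading.

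Choose a $k$-linear contraction of $(B,\delta)$ onto its homology, with a homotopy $\eta$ raising the grading by one. The grading is bounded, so $(\eta\otimes1)\tau$ is nilpotent. By the perturbation lemma \cite{Gu}, $\RR(B)$ is homotopy equivalent to $H(B,\delta)\otimes_k\DD$ with some odd $\DD$-linear differential. Thus $\HH(B)$ is finite-dimensional, and has the same Euler characteristic as $H(B,\delta)$.
\end{proof}

\begin{cor}\label{ceven}
For all large $j$, the map $\HH^{\ev}(T)\to\HH^{\ev}(B/\fm^j)$ is non-zero.
\end{cor}

\begin{proof}
By Propositions \ref{pnonzero} and \ref{pslice}, $\HH(B)\neq0$. Hence $\HH^{\ev}(B)\neq0$, by Proposition \ref{peuler}. The map $\HH(T)\to\HH(B)$ is onto, by Lemma \ref{lloc}(c) and Proposition \ref{pslice}. Finally, $\HH(B)\to\HH(B/\fm^j)$ is injective for large $j$, by Proposition \ref{psmall}.
\end{proof}

\section{Even cohomology}\label{cec}

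We now turn the generic class of Corollary \ref{ceven} into a family of cohomology classes of $\X$.

\begin{prop}\label{pop}
There are an even integer $e$, a differential operator $P:\Q[u]\to A$ raising degrees by $e$, a linear map $\Phi:A\to k$, and a non-zero $D\in W$, such that
$$
d\circ P=0,\qquad\Phi\circ d=0,\qquad\Phi\circ P=D|_{\Q[u]}.
$$
\end{prop}

\begin{proof}
Fix $j$ as in Corollary \ref{ceven}, and put $\bar B=B/\fm^j$. Choose an even cocycle $P\in\RR(T)$ whose image in $\HH(\bar B)$ is non-zero. Multiplying on the right by a common denominator, we may assume that $P\in\Diff(T)$.

The coefficients of $P$ have a common denominator $\rho\in\Q[u]$. Replace $P$ by $P\circ\rho^n$, with $n$ greater than the order of $P$. By the Leibniz rule we then have $P=\sum_\nu a_\nu\partial^\nu$ with $a_\nu\in A^{\ev}$. Since $A\subset T$, the values of $P$ on $\Q[u]$ are cocycles of $A$.

There is a right $\DD$-linear map $\Psi:\RR(\bar B)\to\DD$ which vanishes on boundaries but not on the image of $P$. As $\bar B$ is finite-dimensional over $k$, the $W$-module $\Diff(\bar B)$ is finitely generated. Multiplying $\Psi$ on the left by a common denominator, we may thus assume that it maps $\Diff(\bar B)$ into $W$.

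Identify $m\in\bar B$ with the operator $f\mapsto mf$, and define $\Phi(m)=\Psi(m)(1)\in k$. By $W$-linearity, $\Phi(mf)=\Psi(m)(f)$ for $f\in k$. Consequently
$$
\Phi(E(f))=\Psi(E)(f)\qquad\text{for all }E\in\Diff(\bar B),\ f\in k.
$$
Taking $E=d\circ m$ and $f=1$ gives $\Phi(dm)=0$. We regard $\Phi$ and $\Psi$ as defined on $A$ and $\Diff(T)$, through the maps to $\bar B$. Then $\Phi\circ P=\Psi(P)\neq0$.

Finally, the $u_l$ are homogeneous. Decomposing the $a_\nu$ by degree, we may write $P$ as a finite sum of operators $P_e$, where $P_e$ raises degrees by the even integer $e$. Each $P_e$ takes values in cocycles, since $d$ is homogeneous. For some $e$ we have $\Psi(P_e)\neq0$. We replace $P$ by this $P_e$, and set $D=\Psi(P_e)$.
\end{proof}

\begin{prop}\label{pcount}
Let $\ell$ be a common multiple of the degrees of the $u_l$. Then
$$
\dim H^{e+j\ell}(A)\ \geq\ \frac{j^{\,r-1}}{(r-1)!}\,(1-o(1))\qquad\text{as }j\to\infty .
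$$
\end{prop}

\begin{proof}
By Proposition \ref{pop}, the dimension in question is at least the rank of $D$ on the homogeneous polynomials of degree $j\ell$. Multiplying $D$ on the left by a non-zero polynomial does not change this rank. So we may write
$$
D=\sum_\mu u^\mu\,p_\mu(u_1\partial_1,\dotsc,u_r\partial_r),
$$
a finite sum over $\mu\in\ZZ^r$, with $p_\mu$ polynomials over $\Q$. Let $\mu$ be the lexicographically largest index with $p_\mu\neq0$. If $p_\mu(\lambda)\neq0$, the leading monomial of $D(u^\lambda)$ is $u^{\lambda+\mu}$. Hence these elements $D(u^\lambda)$ are linearly independent.

Take $\lambda_l=\kappa_l\,\ell/|u_l|$, where $\kappa\in\N^r$ and $\sum\kappa_l=j$. This gives $\binom{j+r-1}{r-1}$ monomials $u^\lambda$ of degree $j\ell$. As a polynomial in $\kappa$, $p_\mu(\lambda)$ is non-zero, so it vanishes identically on only finitely many of the hyperplanes $\sum\kappa_l=j$. On any other such hyperplane it has at most $(\deg p_\mu)(j+1)^{r-2}$ zeros in $\N^r$ if $r\geq2$, and none if $r=1$.
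\end{proof}

Collecting these results, we obtain Theorem A.

\begin{thm}\label{tmain}
Let $\X$ be a simply-connected space with $\pi_*\X\otimes\Q$ finite-dimensional, and let $r=r(\X)$ be as in Definition \ref{dr}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $r\geq\dim\pi_{\ev}\X\otimes\Q-\dim\pi_{\od}\X\otimes\Q$.
\item If $r>0$, there are even integers $e$ and $\ell>0$, and a constant $c>0$, with
$\dim H^{e+j\ell}(\X;\Q)\geq c\,j^{\,r-1}$ for all large $j$. In particular, the sum of the even Betti numbers up to degree $n$ grows at least like $n^r$.
\item The following are equivalent: $r=0$; $\X$ is elliptic; $H^{\ev}(\X;\Q)$ is finite-dimensional.
\end{enumerate}
\end{thm}

\begin{proof}
If $\dim\MC=0$, then $r=0$ and $\X$ is elliptic by Proposition \ref{phal}. In this case $p\leq q$ by Krull's height theorem, which gives (a).

Otherwise $r\geq1$, by Proposition \ref{porb}(c). Choose a component $Z$ with $r(Z)=r$; it has positive dimension. Then (a) is part of Proposition \ref{peuler}, and (b) follows from Proposition \ref{pcount}. By (b), none of the three conditions in (c) holds in this case.
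\end{proof}

The generators of a minimal differential graded Lie algebra correspond to the reduced homology of the associated space, with a shift of one in degree. So in the setting of \cite{Bl} the theorem reads as follows.

\begin{cor}
A connected minimal differential graded Lie algebra with finite-dimensional homology, and with finitely many generators of odd degree, is finitely generated.
\end{cor}

We end with two examples. The first shows why powers of a single class do not suffice, and the second shows the limits of the estimate.

\begin{example}\label{enil}
Let $A=\Lambda(y_1,y_2,y_3,x)$, with $|y_b|=3$, $|x|=8$ and $dx=y_1y_2y_3$. The only non-trivial operation is a triple Whitehead product. Here $\MC$ is a line and $r=1$. The cohomology has as a basis the unit and the classes $x^jy_b$ and $x^jy_by_{b'}$ ($j\geq0$, $b<b'$). So every class of positive degree is nilpotent. With $u=x$, the operator of Proposition \ref{pop} may be taken to be $f\mapsto y_1y_2f(x)$.
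\end{example}

\begin{example}
The exponent $r$ is attained for a product of $r$ copies of $\CC P^\infty$. It is not always the exact rate of growth, which we do not determine.

To see this, let $A=\Lambda(x_0,x_1,\dotsc,x_m,y_1,\dotsc,y_m)$, with $|x_0|=2$, $|y_a|=3$, $|x_a|=4$ and $dx_a=x_0y_a$ for $1\leq a\leq m$. Then $\MC$ is affine $(m+1)$-space, $g=m$ and $r=1$. The differential is $x_0$ times the de Rham differential of affine $m$-space. So $H^*(A)$ is the direct sum of $\Q[x_0]$ and the space of closed polynomial forms of positive form degree. The generic orbit accounts for the first summand, and the second comes from the special orbits $x_0=0$. For $m\geq2$ the even Betti numbers up to degree $n$ add up to a quantity of order $n^m$. For $m=1$ the second summand is entirely odd, so the restriction to generic orbits in our argument is essential.
\end{example}

\end{document}
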